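\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fs}{[\![\nu]\!]}

\begin{document}

\title{Deformation quantization of integrable Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D55; Secondary 37J35, 53D35}
\keywords{Contact manifolds, deformation quantization, quantum anomalies, integrable systems, quantum periods}

\begin{abstract}
We prove that the anomalies of an analytically integrable Reeb flow on a closed three-manifold can be cancelled by counterterms, to all orders and for all classical observables at once. The singularities may be arbitrarily degenerate. The only obstruction is the restriction of the Fedosov class to the level sets of the first integral. The quantum corrections are smooth, and we show by an example on the standard three-sphere that they cannot always be made analytic.
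\end{abstract}

\maketitle

\section{Introduction}

In \cite{ES}, B.~Elfimov and A.~Sharapov adapted Fedosov's construction \cite{Fed} to contact manifolds and found obstructions to quantizing the first integrals of the Reeb flow; see also \cite{ES2,ES3}. These obstructions are computed within a fixed quantization scheme. As with any anomaly, one wants to know whether they can be cancelled by counterterms. We answer this question for analytically integrable Reeb flows in dimension three.

We regard the contact manifold as the constraint surface $r=1$ in its symplectization and allow quantum corrections to the constraint. Suppose that the contact form is real-analytic and that the Reeb flow is not periodic and has a non-constant analytic first integral $f$. Given a star product, we prove that a corrected constraint making \emph{every} smooth first integral quantizable exists if and only if the Fedosov class vanishes on all level sets of $f$ (Theorem \ref{main}). Nothing is assumed about the critical points of $f$. In particular, every analytically integrable geodesic flow on a closed surface is the classical limit of a semiclassical quantum integrable system.

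Although the data of this theorem are analytic, the corrections it produces are only smooth. This is unavoidable. We construct an analytic contact form on the standard three-sphere with a Morse--Bott first integral that has no quantization with analytic coefficients, whatever the star product and the counterterms (Theorem \ref{noan}). No convergence in the deformation parameter is involved. The obstruction is determined by the eigenvalues of the saddles of $f$ along its critical closed characteristics.

The quantization of integrable systems without singularities was carried out by Reshetikhin and Yakimov \cite{RY}. For singular systems, Garay and van Straten \cite{GvS} identified the anomaly classes and proved that they vanish when a certain cohomology module is torsion-free. A Hochschild description of these classes is given in \cite{ST}. That the choice of star product can obstruct reduction by a single constraint is known from \cite[Sec.~7]{BHW}.

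Our existence proof rests on a circle action near each singular level. Such actions are classical in the Morse--Bott case \cite{BF}, and Zung \cite{Z1,Z2} constructed them for degenerate singularities under finiteness assumptions. We need them without these assumptions and give a proof. The analytic obstruction uses the Gamma-function asymptotics familiar from singular Bohr--Sommerfeld rules \cite{CP,CV}, together with the odd-function trick behind Zoll's surfaces of revolution.

Here is the plan of the paper. Sec.~2 formulates the problem and collects the facts about star products that we use. In Sec.~3, we describe the flow and its first integrals near a singular level. The anomalies are cancelled in Sec.~4. The obstruction to analytic quantization is the subject of Sec.~5.

\section{Contact manifolds and star products}

Let $(M,\lambda)$ be a closed connected contact manifold, with $\omega=d\lambda$ and Reeb vector field $\xi$. A \emph{classical observable} on $M$, or on an open subset, is a smooth function $a$ with $\xi a=0$. It determines a vector field $Z_a$ by
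$$
\lambda(Z_a)=a\,,\qquad i_{Z_a}\omega=-da\,.
$$
This field preserves $\lambda$ and commutes with $\xi=Z_1$. For a function $\alpha$ of one variable,
\begin{equation}\label{chain}
Z_{\alpha(a)}=\big(\alpha(a)-a\alpha'(a)\big)\xi+\alpha'(a)Z_a\,.
\end{equation}

For an open set $U\subset M$, let $SU=U\times(0,\infty)$ be its symplectization, with coordinate $r$ on the second factor and symplectic form $\sigma=d(r\lambda)$. Objects on $M$ are extended to $SM$ independently of $r$. We define Hamiltonian vector fields by $i_{X_F}\sigma=-dF$ and put $\{F,G\}=X_FG$. Then $X_{ra}=Z_a$.

A \emph{star product} on $SM$ is a unital associative deformation $\star$ of the pointwise product on $C^\infty(SM)\fs$, given by bidifferential operators, whose commutator is $[F,G]=\nu\{F,G\}+O(\nu^2)$. Two star products are \emph{equivalent} if they are intertwined by a formal differential operator $1+O(\nu)$.

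\begin{definition}
Fix a star product. A \emph{quantum constraint} is a formal function $\hat r=r+O(\nu)$ on $SM$. A classical observable $a$ is \emph{quantizable} with respect to $\hat r$ if there is $\hat a=a+O(\nu)$ with $[\hat r,\hat a]=0$. The constraint is \emph{anomaly-free} if all classical observables on $M$ are quantizable.
\end{definition}

Each such $\hat a$ normalizes the left ideal generated by $\hat r-1$, and so defines an element of the reduced quantum algebra of \cite{BHW}. The existence of an anomaly-free constraint depends only on the equivalence class of $\star$.

Fedosov's construction assigns a star product to a symplectic connection $\nabla$ and a closed formal two-form $\Omega=\sigma+\sum_{k\geq1}\nu^k\Omega_k$. It is local and commutes with symplectomorphisms. We use three known results about it.

\begin{itemize}
\item[(F1)] Every star product is equivalent to a Fedosov product, and two Fedosov products are equivalent if and only if their forms $\Omega$ are cohomologous; see \cite{Fed,GR}. We call $[\Omega]\in H^2(M)\fs$ the \emph{Fedosov class}.
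\item[(F2)] If $X_F$ preserves $\nabla$ and $i_{X_F}\Omega=-d\hat F$, then $[\hat F,G]=\nu X_FG$ for all $G$ \cite{MBN}.
\item[(F3)] Let $X_F$ generate a circle action on $SU$. If, for some star product, there is $\hat F=F+O(\nu)$ with $[\hat F,\,\cdot\,]=\nu X_F$, then the Fedosov class lies in the image of $H^2_{S^1}(SU)\fs$ \cite{RW}.
\end{itemize}

We also need the standard functional calculus. Let $\hat F=(\hat F_1,\ldots,\hat F_n)$ be commuting formal functions with leading terms $F_i$. For a smooth function $\varphi$ of $n$ variables, or a power series in $\nu$ of such functions, put
\begin{equation}\label{calc}
\varphi_\star(\hat F)=\sum_\alpha\frac1{\alpha!}(\partial^\alpha\varphi)(F)\,P_\alpha\,,\qquad P_\alpha(x)=\big(\hat F-F(x)\big)^{\star\alpha}(x)\,.
\end{equation}

\begin{lemma}\label{fc}
The series (\ref{calc}) converges $\nu$-adically. The map $\varphi\mapsto\varphi_\star(\hat F)$ is an algebra homomorphism, and $\varphi_\star(\hat F)$ commutes with every element that commutes with all $\hat F_i$.
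\end{lemma}

\begin{proof}
Modulo a fixed power of $\nu$, an iterated star product differentiates only a bounded number of its factors. An undifferentiated factor $\hat F_i-F_i(x)$ is $O(\nu)$ at $x$. Hence $P_\alpha\to0$. For polynomial $\varphi$, Eq.~(\ref{calc}) is Taylor's formula and the assertions are clear. At a given point and a given order in $\nu$, they involve only a finite jet of $\varphi$. They therefore hold for all $\varphi$.
\end{proof}

The same jet argument extends any other differential identity for $\varphi_\star$ from polynomials to smooth functions.

\section{Singular levels and circle actions}

From now on $M$ is three-dimensional, $M$ and $\lambda$ are real-analytic, and $f$ is a non-constant analytic observable. We assume that the Reeb flow is not periodic, that is, no time-$T$ map with $T>0$ is the identity. For the basic facts about analytic sets used below we refer to \cite{BM}.

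Let $p\in M$ and let $D$ be a small analytic disc through $p$ transverse to $\xi$. Denote by $k_p$ the greatest common divisor of the multiplicities of the irreducible factors of the germ $f-f(p)$ on $D$. Then
$$
f-f(p)=\pm g_p^{\,k_p}\,,
$$
where $g_p$ is analytic, is unique up to sign, and is not a proper power even over $\mathbb{C}$. We extend $g_p$ to an observable near $p$. The factorization theorem of Mattei and Moussu \cite{MM} states that
\begin{equation}\label{MM}
\begin{array}{c}
\text{every formal series $h$ at $p\in D$ with $dh\wedge dg_p=0$}\\
\text{is a formal series in $g_p$.}
\end{array}
\end{equation}

Let $\Sigma$ be the set of points $p$ with $dg_p(p)=0$. A reduced plane curve has isolated singularities, so a small disc $D$ meets $\Sigma$ at most in its centre. Thus $\Sigma$ is a finite union of closed characteristics. The functions $g_p$ define an analytic foliation of $M\setminus\Sigma$. We call a connected component of a level set of $f$ a \emph{singular level} if it meets $\Sigma$. There are finitely many singular levels. Their complement $V$ is a union of compact leaves.

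Near a compact leaf, the functions $\pm g_p$ patch to a submersion, possibly after passing to a double cover. By the Arnold--Liouville theorem, the nearby leaves are then the orbits of a free $T^2$-action. This action is generated by $Z_{I_1},Z_{I_2}$, where $I_1,I_2$ are the periods of $\lambda$. It is canonical up to automorphisms of $T^2$, and so is normalized by the deck transformation. Hence torus-invariant tensors and connections are well defined on $V$ and $SV$, and can be produced by averaging.

\begin{lemma}\label{const}
An observable defined on an open union of compact leaves is constant on each leaf.
\end{lemma}

\begin{proof}
It suffices to show that the tori on which $\xi$ has irrational slope are dense. Otherwise the slope is rational, hence constant, on an interval of tori. The period is constant in a connected family of closed characteristics, because $i_\xi d\lambda=0$. So the flow is periodic on an open set, and by analyticity on all of $M$.
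\end{proof}

\begin{lemma}\label{loc}
Near each closed characteristic $\gamma\subset\Sigma$ there is a positive analytic observable $J$ such that $dJ\wedge df=0$ and $Z_J$ has period one.
\end{lemma}

\begin{proof}
Take $p\in\gamma$, write $g=g_p$, and let $\phi$ be the return map on $D$. It preserves $f$ and $\omega$. Let $G_n$ be the Zariski closure of the group generated by the $n$-jet of $\phi$. By the Jordan decomposition, $G_n$ is the product of a diagonalizable group, which does not depend on $n$, and the one-parameter group through the unipotent part of the jet. Some power of the semisimple part lies on a real one-parameter subgroup of the first factor. Hence $\phi^q=\exp w$ for some $q\geq1$ and a formal vector field $w$ whose $n$-jet belongs to the Lie algebra of $G_n$ for every $n$.

The field $w$ preserves $f$ and $\omega$ and is $\phi$-invariant. By (\ref{MM}), it has a $\phi$-invariant Hamiltonian $h(g)$, where $h$ is a formal series with $h(0)=0$.

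We claim that $h$ converges. Let $Y$ be the Hamiltonian field of $g$ on $D$. Since $Y(p)=0$, its flow $\Psi(\tau,z)$ is analytic near $(h'(0),p)$. The series $\tau=h'(g(z))$ solves the analytic equation $\Psi(\tau,z)=\phi^q(z)$. By Artin's approximation theorem \cite{Art}, there is a convergent solution $\tilde\tau$ with the same constant term. Now $\Psi(s,z)-z=s(1+O(s))Y(z)$, where $O(s)$ is a matrix, and $Y\not\equiv0$. Applying this with $s=\tau-\tilde\tau$ at the point $\phi^q(z)$ gives $\tau=\tilde\tau$. Restricting to an arc on which $g$ is $\pm$ a power of the parameter, we see that $h$ converges.

Being $\phi$-invariant, $h(g)$ extends to an analytic observable $b$ near $\gamma$, and $Z_b$ vanishes on $\gamma$. Put $J=qT-b$, where $T$ is the period of $\gamma$. The time-one map of $Z_J=qT\xi-Z_b$ fixes $p$ and induces the identity on the local space of characteristics. So it moves each point $x$ near $p$ along $\xi$ for a time $s(x)$, with $s(p)=0$. Since it preserves $\lambda$, we have $ds=0$. Thus it is the identity near $p$, and hence near $\gamma$.
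\end{proof}

Let $K$ be a singular level, and normalize $f$ so that $f(K)=0$. Denote by $U$ the component of $\{|f|<\delta\}$ containing $K$. For small $\delta$, the set $U$ retracts by deformation onto $K$, and $U\setminus K$ is a union of regular tori on which $f\neq0$. We decrease $\delta$ whenever necessary.

\begin{proposition}\label{circle}
There is a positive analytic observable $J$ on $U$ such that $Z_J$ generates a locally free circle action preserving $f$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{loc} to the characteristics $\gamma_i\subset K\cap\Sigma$. Rescale the resulting functions $J_i$ so that the circle actions are effective, and choose small disjoint invariant tubes $N_i\supset\gamma_i$. The stabilizer of a point of $\gamma_i$ acts on the normal plane effectively and by rotations. Hence the action on $N_i\setminus\gamma_i$ is free.

Each torus in $U\setminus K$ is an orbit of the $\R^2$-action generated by $\xi$ and $Z_f$. By (\ref{chain}), the circle through $x\in N_i\setminus K$ is a simple closed straight line on such a torus. The integral of $\lambda$ over it is $J_i(x)$. Let $x'\in N_j$ lie on the same torus. The circles through $x$ and $x'$ are disjoint or equal, so they are parallel. Therefore $J_i(x)=\pm J_j(x')$, and positivity gives $J_i(x)=J_j(x')$.

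The regular tori are dense, so the functions $J_i$ are compatible with all holonomy maps of the foliation between points of the tubes. They thus extend to a single analytic function $J$ on the union of the tubes and of all leaves meeting them. This union is open. It contains $K$, because $K$ is connected and so each leaf in $K\setminus\Sigma$ accumulates on $\Sigma$. We may assume that it contains $U$.

On each torus in $U\setminus K$, the field $Z_J$ is a constant combination of $\xi$ and $Z_f$ that agrees somewhere with some $Z_{J_i}$. Its time-one map is therefore the identity on $U\setminus K$, and hence on $U$. Finally, $\lambda(Z_J)=J>0$.
\end{proof}

A smooth observable near $K$ need not be a smooth function of $f$. It may involve roots of $f$ and may differ from one family of tori to another. The next proposition provides a substitute.

\begin{proposition}\label{gen}
There is an analytic observable $g$ on $U$, with $g^{-1}(0)=K$ and $dg\neq0$ off $K$, that has the following property. If $b\in C^\infty(SU)$ and $\xi b=0$, then the function $\partial_gb$, defined off $K$ by $db=\partial_rb\,dr+\partial_gb\,dg$, extends smoothly to $SU$.
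\end{proposition}

\begin{proof}
Let $E$ be the set of rational numbers $e\geq0$ such that $|f|^e$ is the absolute value of an analytic function near $K$. Near $p\in K$, such a function equals $\pm g_p^{\,ek_p}$, and $ek_p$ is an integer. The set $E$ contains $1$ and is closed under sums and non-negative differences. Hence it consists of the multiples of some $e_0>0$. Let $g$ be analytic with $|g|=|f|^{e_0}$.

Fix $b$ and $p\in K$. By Lemma \ref{const} and (\ref{MM}), the Taylor series of $b$ along $D$ at $p$ has the form
\begin{equation}\label{tay}
\sum_l b_{p,l}(r)\,g_p^{\,l}\,.
\end{equation}
We claim that the same series represents $b$ at all points of $K$ near $p$. By Borel's lemma we may subtract a smooth function of $(r,g_p)$ and assume that $b$ is flat at $p$ for all $r$. By the local conic structure and local triviality of analytic functions, we may shrink $D$ so that each component $C$ of $D\setminus K$ has $p$ in its closure and meets the levels of $g_p$ in connected sets. Then $b=\beta(r,g_p)$ on $C$. The curve selection lemma gives an analytic arc from $p$ into $C$ along which $g_p=\pm s^n$. The function $\beta(r,\pm s^n)$ is flat at $s=0$, so $\beta$ is flat at zero. Hence $b$ is flat along $D\cap K$, as claimed.

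At nearby points $p'\in K$ we have $g_p=\pm g_{p'}^{\,k_{p'}/k_p}$. For fixed $r$ and $e$, the terms of (\ref{tay}) with $l/k_p=e$ therefore patch to an analytic function near $K$. Its absolute value is a constant multiple of $|f|^e$. So it is either zero or a constant multiple of a power of $g$. Applying Borel's lemma again, we get
$$
b=\alpha(r,g)+b_\infty\,,
$$
with $\alpha$ smooth and $b_\infty$ flat along $K$. In an analytic metric on $M$ we have $\partial_gb_\infty=\langle db_\infty,dg\rangle/|dg|^2$. The denominator is analytic and vanishes only on $K$. By the \L ojasiewicz inequality, the quotient extends to a smooth function flat along $K$.
\end{proof}

Note that $\partial_gb$ is again annihilated by $\xi$, so the operation can be iterated.

\section{Cancellation of anomalies}

\begin{theorem}\label{main}
Let $(M,\lambda)$ be a closed connected real-analytic contact three-manifold whose Reeb flow is not periodic and has a non-constant analytic first integral $f$. For a star product on $SM$, the following are equivalent:
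\begin{enumerate}
\item there exists an anomaly-free quantum constraint;
\item the Fedosov class vanishes on every level set of $f$.
\end{enumerate}
In this case the constraint and the lifts $a\mapsto\hat a$ can be chosen so that the lifts are linear in $a$ and commute with each other.
\end{theorem}

\begin{proof}
Assume (2). By (F1), we are free to choose $\nabla$ and a representative $\Omega$ of the class. In this part of the proof, $U$ is the union of disjoint neighbourhoods of all singular levels. It carries the functions $J$ and $g$ of Propositions \ref{circle} and \ref{gen}.

We take the forms $\Omega_k$ to be pulled back from $M$. They are exact near the singular levels, so we may assume that they have compact support in $V$. Near a leaf, torus-invariant forms compute de Rham cohomology, with or without compact supports. By the Mayer--Vietoris argument, the same holds on any open union of compact leaves. After decreasing $\delta$, we may therefore assume that all $\Omega_k$ vanish on $U$ and are torus-invariant on $V$. Their integrals over the tori are zero, so their restrictions to the tori are zero.

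Choose a circle-invariant symplectic connection $\nabla^U$ on $SU$ and a torus-invariant one $\nabla^V$ on $SV$. Let $\rho$ be a cutoff function that is constant on leaves, is supported in $U$, and equals $1$ near the singular levels. Put
$$
\nabla=\rho\nabla^U+(1-\rho)\nabla^V\,,\qquad V'=M\setminus\operatorname{supp}\rho\,.
$$
On $U\cap V$ the circle is a subgroup of the torus. Hence $\nabla$ is circle-invariant on $SU$ and torus-invariant on $SV'$. Let $\star$ be the Fedosov product of $(\nabla,\Omega)$.

We first show that torus-invariant formal functions on $SV'$ commute. Work near a leaf, on a double cover if necessary. The forms $i_{Z_{I_j}}\Omega$ are closed and vanish on the tori. They thus equal $-d\hat I_j$ for some torus-invariant $\hat I_j=rI_j+O(\nu)$. By (F2), $\hat I_1$ and $\hat I_2$ commute. Their leading terms are local coordinates on the space of tori in $SM$, and every $\varphi_\star(\hat I_1,\hat I_2)$ is torus-invariant. By induction on the order in $\nu$, each torus-invariant formal function is locally of this form. The claim follows from Lemma \ref{fc}.

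On $SU$, property (F2) gives $[rJ,g]=0$. Let $P_j$ be the formal functions (\ref{calc}) associated with the single element $g$. For an observable $a$ on $U$, set
$$
q(a)=\sum_j\frac1{j!}(\partial_g^ja)\,P_j\,,\qquad R=(rJ)\star q(1/J)=r+O(\nu)\,.
$$
These are smooth by Proposition \ref{gen}. Off the singular levels, $a$ is locally a function $\varphi(g)$, and there $q(a)=\varphi_\star(g)$. By Lemma \ref{fc} and continuity, all $q(a)$ commute with each other and with $R$. Moreover, $q(a)$ and $R$ are torus-invariant over $U\cap V'$.

Let $\rho_1$ be a second cutoff that is constant on leaves, is supported in $U$, and equals $1$ near $\operatorname{supp}\rho$. Define
$$
\hat r=r+\rho_1(R-r)\,,\qquad \hat a=a+\rho_1\big(q(a)-a\big)\,.
$$
Near $\operatorname{supp}\rho$ these elements equal $R$ and $q(a)$, so they commute. Over $V'$ they are torus-invariant by Lemma \ref{const}, so they commute there too. This proves (1) and the last assertion.

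Conversely, assume (1). Let $K$ be one singular level, with $U$, $J$ and $g$ as in Sec.~3. Quantizing a cutoff of $g$ and shrinking $U$, we obtain $\hat g=g+O(\nu)$ commuting with $\hat r$. Let $P_{ij}$ be associated with the pair $(\hat r,\hat g)$. As above, the formula
$$
\hat b=\sum_{i,j}\frac1{i!\,j!}(\partial_r^i\partial_g^jb)\,P_{ij}
$$
lifts all $\xi$-invariant functions $b$ on $SU$ to elements that commute with each other and with $\hat r$ and $\hat g$.

Let $\hat F$ be the lift of $rJ$. The derivation $\nu^{-1}[\hat F,\,\cdot\,]=Z_J+O(\nu)$ generates a group of automorphisms $A_t$. Since $Z_J$ has period one,
$$
A_1=1+\nu^kY+O(\nu^{k+1})
$$
for some $k\geq1$ and a symplectic vector field $Y$. The automorphism $A_1$ fixes $\hat r$ and $\hat g$, so $Yr=Yg=0$. Hence the closed form $i_Y\sigma$ vanishes on $\xi$ and on the regular tori. By continuity it vanishes on the leaves in $K\setminus\Sigma$. Its periods on $K$ are therefore zero, and $Y=X_b$ for a $\xi$-invariant function $b$ on $SU$. Replacing $\hat F$ by $\hat F-\nu^k\hat b$ increases $k$. In the limit we get $A_1=1$.

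The operator $\int_0^1e^{-tZ_J}A_t\,dt=1+O(\nu)$ now intertwines $A_t$ with the geometric circle action. Thus an equivalent star product on $SU$ satisfies the hypothesis of (F3). The action is locally free and $U/S^1$ is a non-compact connected surface, so $H^2_{S^1}(SU)=H^2(U/S^1)=0$. Hence the Fedosov class vanishes on $K$.

The same argument applies to a regular torus, with $g=f-\mathrm{const}$ and $J$ a positive period of $\lambda$. Any other component of a level set is a compact leaf, and is either non-orientable or homologous to a regular torus. This proves (2).
\end{proof}

\begin{cor}\label{zero}
On any closed connected real-analytic contact three-manifold, and for any star product of zero Fedosov class, there is a quantum constraint for which all analytic observables are quantizable.
\end{cor}

\begin{proof}
If all analytic observables are constant, there is nothing to prove. If the flow is periodic, take $\Omega=\sigma$ and a connection invariant under it. Then (F2) allows $\hat r=r$ and $\hat a=a$. The remaining case is Theorem \ref{main}.
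\end{proof}

\begin{cor}
Suppose that the geodesic flow of a real-analytic metric on a closed surface has an analytic first integral $f(x,p)$, homogeneous of degree zero in $p\neq0$. Then there are formally self-adjoint semiclassical pseudodifferential operators which, microlocally in $\{1/2<|p|<2\}$, have principal symbols $|p|$ and $f$ and commute modulo $O(\hbar^\infty)$.
\end{cor}

\begin{proof}
For $\Omega=\sigma$, the substitution $\nu\mapsto-\nu$ is an anti-automorphism of the Fedosov product. It fixes the commuting elements $g$ and $rJ$, and hence the $\hat r$ and $\hat f$ constructed above. So these are real when $\nu$ is imaginary, as they trivially are in the periodic case. The Weyl-ordered symbol calculus defines a Hermitian star product of zero class \cite{BNPW}. Equivalent Hermitian star products are related by an equivalence that commutes with complex conjugation \cite{Neu}. It remains to transport $\hat r$ and $\hat f$, cut them off, and take Borel sums.
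\end{proof}

\section{The obstruction to analytic quantization}

Suppose now that the coefficients of $\star$, of $\hat r$, and of a lift $\hat f$ commuting with $\hat r$ are all real-analytic. We call this an \emph{analytic quantization} of $f$. All constructions below are made modulo an arbitrary fixed power of $\nu$, and neighbourhoods may depend on that power.

Let $\mathcal Q$ be the sheaf on $M=\{r=1\}$ of germs of analytic formal functions commuting with $\hat r$, taken modulo the ideal generated by the central element $\hat r-1$. Darboux coordinates $x,y$ on a transverse disc extend to Darboux coordinates $t,r,x,y$ on $SM$. Locally $\star$ is equivalent to the Moyal product. The usual proof of this \cite{GR} needs only algebraic operations and the Poincar\'e lemma, so the equivalence is analytic. Successive automorphisms $\exp(\nu^{k-1}[s_k,\,\cdot\,])$ then bring $\hat r$ to $r$, since $\partial_ts=w$ is always locally solvable. Thus $\mathcal Q$ is locally the Moyal algebra of analytic functions of $x,y$, with $[x,y]=\nu$. The element $\hat f$ is a global section of $\mathcal Q$.

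Near a regular point of $f$ we may take $f$ as a Darboux coordinate and, in the same way, bring $\hat f$ to $f$. Hence the equation
\begin{equation}\label{time}
[\hat f,\tau]=\nu
\end{equation}
has local solutions $\tau\in\mathcal Q$, and any two of them differ by some $\varphi_\star(\hat f)$. Let $\gamma$ be a loop in a level set of $f$ that avoids critical points. Continuation of $\tau$ along $\gamma$ changes it by $T_\star(\hat f)$, where $T(c)=\sum\nu^nT_n(c)$ is a series of analytic germs. We call $T$ the \emph{quantum period} of $\gamma$. Loops that are homotopic in the regular part of a level set have the same quantum period. For a continuous family $\gamma_c\subset f^{-1}(c)$, the germs patch to analytic functions $T_n(c)$ on the whole parameter interval.

\begin{lemma}\label{stir}
Let $P$ be an analytic surface transverse to $\xi$, and let $\gamma_c\subset P\cap f^{-1}(c)$ be closed orbits of the Hamiltonian field of $f|_P$. Suppose that, as $c\to0^-$, they converge to a cycle of separatrices joining non-degenerate saddles with eigenvalues $\pm1/k_j$, where $k_j>0$. Then
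$$
T_n(c)=A_n(c)\log|c|+B_n(c)\,c^{-n}\,,
$$
with $A_n$ and $B_n$ analytic at $0$, and there are numbers $\beta_j$ such that
\begin{equation}\label{theta}
-A_0(0)+\sum_{n\geq1}\frac{(-1)^nB_n(0)}{(n-1)!}\,t^n=\sum_j\frac{t\,e^{\beta_jt}}{2\sinh(t/2k_j)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider one saddle and drop the index $j$. By the isochore Morse lemma \cite{Vey}, there are analytic Darboux coordinates in which $f$ is a function of $z=xy$, with $z=kf+O(f^2)$. In the Moyal algebra,
$$
[z,F]=\nu(y\partial_y-x\partial_x)F\,.
$$
Every analytic germ is the sum of a function of $z$ and a bracket $\{f,s\}$. After an automorphism we may therefore assume that $\hat f$ is a formal function of $z$. Inverting this relation gives
$$
z=\varepsilon_\star(\hat f)\,,\qquad \varepsilon(c,\nu)=k(c+\beta\nu)+\ldots\,,
$$
where the omitted terms have degree at least two in $(c,\nu)$.

Write $\varepsilon'=\partial_c\varepsilon$. Near the incoming and the outgoing separatrix respectively, Eq.~(\ref{time}) is solved by
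$$
\tau_{\rm in}=-\log|x|\star\varepsilon'_\star(\hat f)\,,\qquad \tau_{\rm out}=\log|y|\star\varepsilon'_\star(\hat f)\,.
$$
In the quadrant between them, $\log|x|+\log|y|$ commutes with $z$. So it equals $L_\star(z)$ for a formal function $L$. The transitions along the separatrices are analytic at $c=0$. Hence
\begin{equation}\label{per}
T=-\sum_j\varepsilon_j'\,L(\varepsilon_j)+(\text{a series analytic at }c=0)\,.
\end{equation}

To find $L$, use the identities
$$
x\star z=(z+\nu)\star x\,,\qquad [x,\log|x|+\log|y|]=\nu/y\,,\qquad x\star y=z+\nu/2\,.
$$
They give $L(z+\nu)-L(z)=\nu/(z+\nu/2)$. Up to a formal constant, it follows that
$$
L(z)=\frac{\nu\partial_z/2}{\sinh(\nu\partial_z/2)}\,\log|z|\,,
$$
which is the Stirling series of the digamma function.

Substitute this in (\ref{per}). In each term, the order of the pole at $c=0$ is at most the power of $\nu$. The coefficients of $(\nu/c)^n$ for $n\geq1$, and of $\log|c|$, depend only on the linear part of $\varepsilon_j$. For the linear part we have
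$$
kL\big(k(c+\beta\nu)\big)=\frac{t\,e^{\beta t}}{2\sinh(t/2k)}\bigg|_{t=\nu\partial_c}\log|c|+\mathrm{const}\,.
$$
Since $\partial_c^n\log|c|=(-1)^{n-1}(n-1)!\,c^{-n}$, this proves (\ref{theta}).
\end{proof}

The numbers $\beta_j$ depend on the quantization, while the $k_j$ are classical. The leading singularity of the classical period involves only $\sum k_j$. The quantum period also records the poles of (\ref{theta}), and no counterterm can move these. We now use this to force a contradiction.

\begin{theorem}\label{noan}
There is a real-analytic contact form on $S^3$, defining the standard contact structure, with an analytic Morse--Bott observable $f$ that has no analytic quantization. At the same time, every star product admits a smooth anomaly-free constraint for this form.
\end{theorem}

\begin{proof}
For $0\leq\eta\leq1/2$, put $m_\eta(u)=1+\eta\sin u$ and
$$
H_\eta(u,p)=\frac{p^2}{m_\eta(u)^2}+\frac12(u^2-1)^2(u^2-2)\,,\qquad G(v,q)=q^2+v^4-2v^2\,.
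$$
The potential $W$ of $H_\eta$ is even. It has a minimum $-1$ at $u=0$, maxima $0$ at $u=\pm1$, and two outer minima of value $-2/27$. Consider the compact regular energy surface
$$
N_\eta=\{H_\eta+G=-1/2\}\subset\R^4\,.
$$
It carries the one-form $\theta=p\,du+q\,dv$, the Hamiltonian vector field $X$, and the Morse--Bott first integral $f=H_\eta$. Below the level $-1/2$, the total potential has six minima and five saddles, which join them into a tree. So $N_0$ projects onto a disc in the $(u,v)$-plane and is a three-sphere. Note that $v\neq0$ wherever $f>-1/2$.

For $-1<c<0$, the oval of $\{H_\eta=c\}$ in the central well encloses the area
$$
2\int m_\eta(u)\sqrt{c-W(u)}\,du\,.
$$
This does not depend on $\eta$, because $\sin u$ is odd. Action-angle coordinates therefore give an analytic symplectomorphism $\Phi_\eta$ between the punctured central wells, such that $H_\eta\circ\Phi_\eta=H_0$ and $\Phi_\eta^*(p\,du)-p\,du$ is exact. Let $M_\eta$ be obtained by gluing
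$$
N_0\setminus\{v>0,\ f\geq-1/4\}\qquad\text{and}\qquad N_\eta\cap\{v>0,\ f>-1/3\}
$$
along $\{v>0,\ -1/3<f<-1/4\}$ by the map $\Phi_\eta\times\mathrm{id}$. These closed analytic manifolds form a smooth family with $M_0=N_0$. Each inherits the analytic objects $\omega=d\theta$, $X$ and $f$, and $X$ spans the kernel of $\omega$.

We next construct the contact form. The two copies of $\theta$ differ on the overlap by an exact form. So $\omega$ has a smooth primitive $\theta'$ which, on each piece, differs from $\theta$ by the differential of a bounded function. Analytic forms compute de Rham cohomology, so after adding an exact form we may assume that $\theta'$ is analytic. On each piece $\theta(X)$ is twice the kinetic energy. There are no equilibria, so its integral over orbit segments of unit duration has a positive lower bound. For large $s$, the form
$$
\lambda=\frac1s\int_0^s(e^{tX})^*\theta'\,dt
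$$
therefore satisfies $\lambda(X)>0$. It is analytic and $d\lambda=\omega$. Thus $\lambda$ is a contact form and $f$ is an observable. By Gray stability, the contact structure is the same as for $\eta=0$. That one is filled by a domain in $\R^4$ and so is standard. The last assertion of the theorem now follows from Theorem \ref{main}, since $H^2(S^3)=0$ and the flow has hyperbolic orbits.

Fix $\eta>0$ and suppose that $f$ has an analytic quantization. The surfaces $P^\pm=\{q=0,\ \pm v>1\}$ are transverse to the flow, and $\omega$ restricts to $dp\wedge du$ on them. For $-1<c<0$, let $\gamma^\pm_c\subset P^\pm$ be the central ovals, and let $T^\pm$ be their quantum periods. These loops avoid the critical points of $f$. For $c<-1/2$, the curve $\{G=-1/2-c\}$ is connected, so $\gamma_c^+$ and $\gamma_c^-$ are homotopic on one regular torus. Hence $T^+=T^-$ on $(-1,-1/2)$. By analyticity, $T^+=T^-$ on $(-1,0)$.

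Near $c=0$, we have $f=H_0$ on $P^-$ and $f=H_\eta$ on $P^+$. In both cases the ovals converge to a cycle through the saddles $u=\pm1$. The eigenvalues there are $\pm\sqrt8/m(u)$, with $m=m_0$ on $P^-$ and $m=m_\eta$ on $P^+$. Put $k=1/\sqrt8$ and $k_\pm=k(1\pm\eta\sin1)$. Lemma \ref{stir} gives
$$
\frac{e^{\beta_1t}}{\sinh(t/2k_-)}+\frac{e^{\beta_2t}}{\sinh(t/2k_+)}=\frac{e^{\beta_3t}+e^{\beta_4t}}{\sinh(t/2k)}
$$
as Laurent series, and hence as meromorphic functions of $t$. The first term has a pole at $t=2\pi ik_-$. The other terms are regular there, because $0<k_-<k<k_+$. This is a contradiction.
\end{proof}

In the smooth quantization of this example, the periods $T^\pm$ agree near $c=-1/2$ but cannot agree near $c=0$. The cutoffs in the proof of Theorem \ref{main} are what make this possible.

Two limitations should be noted. Theorem \ref{noan} concerns $f$ itself, and we do not know whether a higher power of $f$ has an analytic quantization. Theorem \ref{main} is specific to dimension three, where one circle action reduces the problem to a single degree of freedom. We make no claim about higher dimensions.

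\end{document}
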